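\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lin}{Lin}\DeclareMathOperator{\Taut}{Taut}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\def\CH{\mathrm{CH}}\def\CHM{\mathrm{CHM}}
\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cL{\mathcal L}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\CC{\mathbb C}\def\GG{\mathbb G}\def\PP{\mathbb P}\def\QQ{\mathbb Q}
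\def\ZZ{\mathbb Z}\def\fh{\mathfrak h}\def\k{\mathbf k}

\title[Integral motives of moduli spaces of bundles]{Integral Chow motives of moduli spaces of vector bundles and Higgs bundles on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the formulas of Fu, Hoskins and Pepin Lehalleur for the rational Chow motives of moduli spaces of rank $3$ vector bundles and Higgs bundles hold with integer coefficients, over any field. This comes from a lifting theorem in every coprime rank and degree. An identity between the integral motives of these moduli spaces, the symmetric powers and the Jacobian holds for every curve with a degree $1$ line bundle once it holds for the integral Hodge structures of a very general curve. After localising at any prime, an identity of rational Hodge structures suffices. In place of Kimura finite dimensionality, we prove a nilpotence theorem for an explicit class of integral correspondences.
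\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\k$ and a smooth projective geometrically connected curve $C/\k$ of genus $g\geq 2$ which carries a line bundle of degree $1$, and write $J$ for its Jacobian. For coprime $n$ and $d$, we consider the moduli space $\cN=\cN(n,d)$ of stable vector bundles of rank $n$ and degree $d$, the subvariety $\cN_\cL=\cN_\cL(n,d)$ of bundles with determinant $\cL$, and the moduli space $\cM=\cM(n,d)$ of stable Higgs bundles. (In genus $1$, $\cN_\cL$ is a point and there is nothing to prove.)

A good deal is known about the motives of these spaces with rational coefficients. Their classes in completed Grothendieck rings were computed by del Ba\~no \cite{dB} for $\cN$ and, by a recursion, by Garc\'ia-Prada, Heinloth and Schmitt \cite{GPHS} for $\cM$. In rank $3$, G\'omez and Lee \cite{GL} removed the negative signs from del Ba\~no's formula. Fu, Hoskins and Pepin Lehalleur then obtained isomorphisms of rational Chow motives in rank $2$ \cite{FHPL2} and rank $3$ \cite{FHPL3}. They pass from classes to isomorphisms by Kimura's theory \cite{Kimura}, which needs $\QQ$-coefficients and so gives no information on torsion cycles.

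Less is known integrally. Markman \cite{Markman} studied integral generators of the cohomology through the class of the diagonal, and Mayanskiy \cite{May} gave a presentation of the Chow groups in rank $2$. The integral formulas in \cite[Theorem 1.4]{FHPL2} are expressed in terms of the motive of the rank $2$ moduli space itself.

In this paper, we prove an integral lifting theorem in all ranks, and we deduce that the three main theorems of \cite{FHPL3} hold over $\ZZ$, with no further hypothesis on $C$ or $\k$. Below, $\fh(X)$ always denotes the Chow motive with \emph{integer} coefficients.

\subsection{The integral motive of the vector bundle moduli space}

Our first result is the integral form of \cite[Theorem 1.1]{FHPL2} and \cite[Theorem 1.1]{FHPL3}.

\begin{thm}\label{thm N}
For all coprime $n$ and $d$, we have $\fh(\cN(n,d))\simeq\fh(\cN_\cL(n,d))\otimes\fh(J)$ in $\CHM(\k,\ZZ)$. For $n=3$, we have in $\CHM(\k,\ZZ)$
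\begin{align*}
\fh(\cN_\cL(3,d))\simeq{}&\fh(C^{(g-1)}\times C^{(g-1)})(3g-3)\\
&\oplus\bigoplus_{\substack{k_1+k_2<2g-2\text{ or}\\ k_1+k_2=2g-2,\ k_1<g-1}}\fh(C^{(k_1)}\times C^{(k_2)})\otimes\big(\ZZ(k_1+2k_2)\oplus\ZZ(8g-8-2k_1-3k_2)\big).
\end{align*}
\end{thm}

\subsection{The integral motive of the Higgs moduli space}

The formula for $\cM(3,d)$ involves Thaddeus' moduli spaces \cite{Thaddeus} of pairs, each consisting of a bundle of rank $2$ and degree $e$ and a non-zero section. We write $\cP^i_e$ for the space of pairs which are stable for a parameter $\sigma>0$ in the chamber $(e/2-i-1,e/2-i)$.

\begin{thm}\label{thm P}
Let $2i<e\leq 4g-5$. Then $\fh(\cP^i_e)\simeq\fh(J)\otimes B^i_e$ in $\CHM(\k,\ZZ)$, where
\[ B^i_e=\bigoplus_{k=0}^i\fh(C^{(k)}\times\PP^{e+g-3k-2})(k)\]
if $3i<e+g$, while if $3i\geq e+g$ then
\begin{align*}
B^i_e={}&\fh(C^{(g-1)}\times\PP^{e-2g+1})(g-1)\oplus\bigoplus_{k=0}^{2g-3-i}\fh(C^{(k)}\times\PP^{e+g-3k-2})(k)\\
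&\oplus\bigoplus_{k=2g-2-i}^{g-2}\fh(C^{(k)}\times\PP^{e-2g+1})\otimes\big(\ZZ(k)\oplus\ZZ(3g-3-2k)\big)\oplus\bigoplus_c\fh(J)(c)^{\oplus q_c},
\end{align*}
with
\[\sum_c q_cT^c=\frac{(T^g-T^{e+g-1-2i})(1-T^{i-g+1})(1-T^{i-g+2})}{(1-T)^2(1-T^2)}.\]
\end{thm}

The first case was already known integrally, by \cite[proof of Corollary 4.5]{FHPL3} and Jiang's flip formula \cite{Jiang}. In the second case some flips remove summands, so a cancellation argument is needed.

\begin{thm}\label{thm H}
For $d$ coprime to $3$, we have in $\CHM(\k,\ZZ)$
\begin{align*}
\fh(\cM(3,d))\simeq\fh(J)\otimes\Big(&\fh(\cN_\cL(3,d))\oplus\bigoplus_{(m_1,m_2)}\fh(C^{(m_1)}\times C^{(m_2)})(8g-8-m_1-m_2)\\
&\oplus\bigoplus_{l=0}^{g-2}\big[\fh(\cP^{2g-2l-4}_{4g-3l-6})(2g+3l)\oplus\fh(\cP^{2g-2l-3}_{4g-3l-5})(2g+3l-1)\big]\Big).
\end{align*}
Here $m_1,m_2\geq0$ satisfy $\max(2m_1+m_2,m_1+2m_2)<6g-6$ and $m_2\equiv m_1+1\bmod 3$, and the motives of $\cN_\cL(3,d)$ and $\cP^i_e$ are given by Theorems \ref{thm N} and \ref{thm P}.
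\end{thm}

\subsection{A lifting theorem in arbitrary rank}

By an \emph{expression} we mean a finite direct sum of Tate twists of tensor products of the motives of $C^{(m)}$, $J$, $\cP^i_e$, $\cN(n,d)$, $\cN_\cL(n,d)$ and $\cM(n,d)$, for any coprime pairs $(n,d)$. An expression can be evaluated on every curve of genus $g$ as above.

\begin{thm}\label{thm lift}
Let $M$ and $M'$ be expressions, and let $H(M)$ and $H(M')$ be their graded integral Hodge structures for a very general complex curve of genus $g$.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.8cm]
\item We have $M\simeq M'$ in $\CHM(\k,\ZZ)$ for all $C/\k$ if and only if $H(M)\simeq H(M')$.
\item Suppose only that $H(M)_\QQ\simeq H(M')_\QQ$. Then for all $C/\k$ we have $M\simeq M'$ in $\CHM(\k,\ZZ_{(p)})$ for every prime $p$, including $p=\operatorname{char}\k$. Moreover $M^{\oplus r}\simeq M'^{\oplus r}$ in $\CHM(\k,\ZZ)$ for some $r\geq1$.
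\end{enumerate}
\end{thm}

In (ii), the obstruction to taking $r=1$ lies in a finite class group, and we show that it vanishes for the formulas above. For $n\geq4$ we do not know whether it always vanishes. Nor do we address the combinatorial problem, raised in \cite{FHPL3}, of finding formulas without negative signs in higher rank.

In \S\ref{sec linear} we introduce a class of integral cycles on products of symmetric powers which is closed under composition. In \S\ref{sec lifting} we show that, for a generic curve, the resulting category of motives is controlled by integral Hodge theory. In \S\ref{sec chains} we show by wall-crossing that it contains all our moduli spaces. The theorems are deduced in \S\ref{sec proofs}, and \S\ref{sec app} gives applications.

We borrow several ideas: the divided powers of Moonen and Polishchuk \cite{MP}, Beauville's formula for the diagonal \cite{Beauville} and its motivic use by B\"ulles \cite{Bulles}, the flips of Thaddeus \cite{Thaddeus}, and Mochizuki's use of auxiliary flags to make walls simple \cite{Mochizuki}.

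\subsection*{Notation}
Motives are covariant and we use Betti homology, so $\ZZ(1)$ has degree $2$. For a tuple $\lambda$ we put $C^\lambda=\prod_sC^{(\lambda_s)}$ and $|\lambda|=\sum_s\lambda_s$. Projections $C\times X\to X$ are denoted by $\pi$.

We set $\fh(\cM)=\bigoplus_F\fh(F)(\frac12\dim\cM-\dim F)$, where $F$ runs over the components of the fixed locus of the scaling action. By the motivic Bia{\l}ynicki-Birula decomposition \cite[Theorem A.4]{HPL}, this is the Voevodsky motive of $\cM$ (with the usual proviso for imperfect fields, see \cite[Theorem 2.4]{FHPL2}).

\section{Linear cycles on products of symmetric powers}\label{sec linear}

\subsection{Reduction to a generic curve}

We call $C/\k$ \emph{generic} if $\k\subset\CC$ and $C_\CC$ is very general. In that case the Mumford--Tate group of $V=H_1(C_\CC,\ZZ)$ is $\mathrm{GSp}_{2g}$, and $\End(J_\CC)=\ZZ$.

\begin{lemma}\label{lem generic}
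If two expressions are isomorphic, with coefficients in $\ZZ$ or $\ZZ_{(p)}$, for all generic curves, then they are isomorphic for all curves.
\end{lemma}
\begin{proof}
We may assume that $\k$ is finitely generated. Let $R$ be the universal deformation ring of $C$, a power series ring over $\k$ or over a Cohen ring of $\k$. The line bundles involved lift to $R$. The fraction field $F$ of $R$ has characteristic $0$ and the cardinality of $\CC$, and $C_F$ lies over the generic point of the moduli space of curves over $\QQ$. So there is an embedding $F\subset\CC$ making $C_F$ generic.

Geometric invariant theory over $R$ \cite{Seshadri,Langer} gives projective models of $\cN$, $\cN_\cL$, $\cP^i_e$ and the fixed loci in $\cM$. They are fine moduli spaces, so they commute with base change. They are smooth over $R$: the obstruction spaces vanish by the argument for Lemma \ref{lem ext}, which is valid in any characteristic, and the determinant map is smooth because the trace is surjective on $H^1$. Now specialise an isomorphism and its inverse from $F$ to $\k$ along a regular system of parameters of $R$. Specialisation respects composition of correspondences \cite[\S20.3]{Fulton}.
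\end{proof}

\emph{From now until the end of \S\ref{sec proofs}, the curve $C/\k$ is generic.}

\subsection{Linear cycles and their intersections}

In this subsection the base field is any finite extension of $\k$, and curves are smooth and projective but possibly disconnected. A \emph{symmetric product} is a finite product $Z=\prod_a\Gamma_a^{(j_a)}$ of symmetric powers of curves.

\begin{defn}
A morphism $u\colon Z\to\Gamma^{(m)}$ is \emph{linear} if it has the form
\[u((D_a)_a)=D_0+\sum_a\phi_a(D_a).\]
Here $D_0$ is an effective divisor on $\Gamma$, and $\phi_a$ is an effective divisor on $\Gamma_a\times\Gamma$ which is finite over both factors and has constant degree $\deg\phi_a\geq0$ over $\Gamma_a$. A morphism of symmetric products is linear if its components are.

For a symmetric product $Y$, the group $\Lin(Y)\subset\CH(Y)$ of \emph{linear cycles} is generated by the classes $\tr(u_*[Z])$. Here $u\colon Z\to Y_{\k'}$ is a linear morphism over a finite extension $\k'$ of the base field, and $\tr$ is push-forward along $Y_{\k'}\to Y$.
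\end{defn}

Compositions of linear morphisms are linear. So linear cycles are stable under push-forward by linear morphisms. They are also stable under external products and traces, and they include all zero-cycles.

\begin{lemma}\label{lem flat}
Let $\Gamma'_t\to\Gamma$ be finitely many finite morphisms of curves, and let $\sigma\colon Y'=\prod_t\Gamma_t'^{(m_t)}\to\Gamma^{(m)}$ be the induced morphism, with $m=\sum m_t$. If $v\colon Z\to\Gamma^{(m)}$ is linear, the fundamental cycle of $Z'=Z\times_{\Gamma^{(m)}}Y'$ lies in $\Lin(Z\times Y')$.
\end{lemma}
\begin{proof}
The map $\sigma$ is finite between smooth varieties of the same dimension, hence flat. So $[Z']$ can be computed over a dense open subset of $Z$. Write $v=D_0+\sum\phi_a(D_a)$ and $\Gamma'=\coprod\Gamma'_t$. Let $P_0$ be the finite scheme of lifts of $D_0$ to an effective divisor on $\Gamma'$. Let $G_a\to\Gamma_a$ be the finite flat scheme whose fibre over $x$ consists of the lifts of $\phi_a(x)$.

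As the $\phi_a$ are finite over $\Gamma$, there is a dense open subset of $Z$ on which $D_0$ and the divisors $\phi_a(x)$, for $x\in D_a$, are pairwise disjoint and the $D_a$ are reduced. There, a lift of their sum is the same as a lift of each. Hence $Z'$ agrees generically with the part of multidegree $(m_t)$ of $P_0\times\prod_a\Sym^{j_a}(G_a)$.

Let $\Gamma_b$ run over the normalised irreducible components of the $G_a$, with multiplicities $e_b$. Then $[Z']$ is a sum of push-forwards, by linear morphisms, of cycles $[P_0]\times\prod_be_b^{j_b}[\Gamma_b^{(j_b)}]$.
\end{proof}

\begin{prop}\label{prop ring}
Linear cycles are stable under intersection products and under pull-back by linear morphisms.
\end{prop}
\begin{proof}
For linear morphisms $u,v\colon Z\to\Gamma^{(m)}$, put $\{u=v\}=(u,v)^*[\Delta]$. We prove by induction on $m$ that this class is linear. By the projection formula, multiplication by it then preserves linear cycles. This gives the proposition, since diagonals and graphs of linear morphisms are products of such classes.

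Suppose that $u=u_1+u_2$, with $u_t$ linear of degree $m_t>0$. Let $Y'=\Gamma^{(m_1)}\times\Gamma^{(m_2)}$, with projections $p_t$ and addition map $\sigma$. Computing on $Z\times Y'$, we have
\[\{u=v\}=\pr_{Z*}\big(\{\sigma=v\}\cdot\{u_1=p_1\}\cdot\{u_2=p_2\}\big).\]
This is linear by Lemma \ref{lem flat} and induction. The same applies if $v$ decomposes.

Otherwise, each of $u$ and $v$ is constant or equal to a single term $\phi_a(D_a)$, and in the latter case $m=j_a\deg\phi_a$. So $\{u=v\}$ is pulled back from a product of at most two factors of $Z$. If this product has dimension at most $m$, the class is zero or the pull-back of a zero-cycle, and so is linear. If not, there are two factors and $j_a+j_b>m$. Then one of the two correspondences has degree $1$, so it is the graph of a finite morphism, and Lemma \ref{lem flat} applies.
\end{proof}

\begin{lemma}\label{lem chern}
Let $\cD_s\subset C\times C^\lambda$ be the universal divisors. For $L\in\Pic(C)$ and $a_s\in\ZZ$, the Chern classes of $R\pi_*(L\otimes\cO(\sum a_s\cD_s))$ are linear.
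\end{lemma}
\begin{proof}
The line bundle is $\cO(u-v)$ for linear morphisms $u,v$, viewed as relative divisors. In $K$-theory,
\[R\pi_*\cO(u-v)=R\pi_*\cO+\pi_*\cO_u(u)-\pi_*\cO_v(u).\]
So it suffices to treat the bundle $F_0=\pi_*\cO_v(u)$, of rank $m=\deg v$. The \emph{top} Chern class of any such bundle is linear: it is the pull-back of the class of the zero scheme $\{D'\leq D\}\subset C^{(m)}\times C^{(\deg u)}$ of the canonical section, which is $C^{(m)}\times C^{(\deg u-m)}$ or empty.

Choose a finite map $f\colon C\to\PP^1$ and put $F_r=\pi_*(\cO_v(u)\otimes f^*\cO(r))$. Pull-back of divisors by $f$ is a linear morphism $w$ on $\PP^r=(\PP^1)^{(r)}$. On $C^\lambda\times\PP^r$ we have $\pi_*\cO_v(u+w)=F_r\boxtimes\cO(1)$. Hence $\sum_ic_i(F_r)h^{m-i}$ is linear, where $h$ is the hyperplane class. Multiplying by powers of $h$ and pushing forward shows that all $c_i(F_r)$ are linear for $r\geq m$. Finally $F_0=(r+1)F_r-rF_{r+1}$ in $K$-theory, by the same relation on $\PP^1$.
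\end{proof}

Choose $\xi\in K_0(C)$ of rank $0$ and degree $1$, and normalise the Poincar\'e bundle $\cU$ on $C\times\Pic^m$ so that $\det R\pi_*(\cU\otimes\xi)$ is trivial. Its pull-back to $C\times C^{(m)}$ differs from $\cO(\cD)$ by a line bundle on $C^{(m)}$, whose first Chern class is linear by Lemma \ref{lem chern}.

\subsection{Linear correspondences}

A \emph{basic object} is a finite sum of motives $\fh(C^\lambda)(i)$, where the $\lambda$ are partitions. By Proposition \ref{prop ring}, basic objects and matrices of linear cycles form a tensor category. Let $\cT$ be its idempotent completion. It has a faithful functor to $\CHM(\k,\ZZ)$, and we say that a motive \emph{lies in $\cT$} if it is isomorphic to an object in the image.

We write $\mu\prec\lambda$ if $|\mu|<|\lambda|$, or if $|\mu|=|\lambda|$ and $\mu$ is lexicographically \emph{larger} than $\lambda$. This is a well-ordering.

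Addition of divisors gives a Pontryagin product $*$ on $\bigoplus_{\lambda\in\mathbb N^l}\CH(C^\lambda)$. We call the $l$ factors \emph{slots}. By \cite[Theorem 1.6]{MP}, classes of positive dimension have divided powers $\gamma_j$, such that $\gamma_j$ of the push-forward of $[\Gamma]$ is the push-forward of $[\Gamma^{(j)}]$. In particular
\[\gamma_j(x+y)=\sum_{a+b=j}\gamma_a(x)*\gamma_b(y)\quad\text{and}\quad\gamma_j(ex)=e^j\gamma_j(x)\quad(e\in\ZZ).\]
If $P$ is a closed point, then $\gamma_j([C]*P)$ is the product of $[C^{(j)}]$ with a zero-cycle, since $(C\times P)^{(j)}$ maps into $C^{(j)}\times P^{(j)}$. Any other irreducible curve on $C\times C$ or $C^{(2)}$ is the image of its normalisation under a linear morphism. So all divided powers of divisor classes on these two surfaces are linear.

Let $\delta=-c_1(\pi_*\cO_\cD)$ be the usual half of the diagonal of $C^{(2)}$. For every finite extension $\k'/\k$, we have
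\begin{equation}\label{eq Pic}
\begin{aligned}
\Pic((C\times C)_{\k'})&=\ZZ\Delta\oplus\pr_1^*\Pic(C_{\k'})\oplus\pr_2^*\Pic(C_{\k'}),\\
\Pic(C^{(2)}_{\k'})&=\ZZ\delta\oplus[C]*\Pic(C_{\k'}).
\end{aligned}
\end{equation}
Over $\bar\k$ this holds because $\End(J_{\bar\k})=\ZZ$. It descends because the Picard groups inject into the geometric ones, and because every Galois-invariant divisor class on $C$ descends, $C$ having a zero-cycle of degree $1$.

\begin{prop}\label{prop key}
Every endomorphism of $\fh(C^\lambda)$ in $\cT$ has the form $c\cdot\mathrm{id}+f'$, where $c\in\ZZ$ and $f'$ factors in $\cT$ through a sum of objects $\fh(C^\mu)(i)$ with $\mu\prec\lambda$. If $\lambda_1>g$, one can take $c=0$.
\end{prop}
\begin{proof}
Call endomorphisms like $f'$ \emph{negligible}, and put $N=|\lambda|$. The slots of $C^\lambda\times C^\lambda$ are divided into source and target slots. Suppose that $z_1$ is a linear cycle over $\k$ on some $C^\nu$, with $\nu\neq0$, placed in the source slots, and that $z_2$ is a linear cycle over $\k'$. Then
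\[\tr(z_1*z_2)=z_1*\tr(z_2)=\tr(z_2)\circ(z_1*\Delta_{C^{\lambda-\nu}})\]
factors through a twist of $\fh(C^{\lambda-\nu})$, so it is negligible. The same holds for the target slots.

Take a generator $\tr(u_*[Z])$ of dimension $N$, with the $\Gamma_a$ connected and $j_a>0$. We have $u_*[Z]=[D_0]*\prod_a\gamma_{j_a}(z_a)$, where $z_a$ is the push-forward of $[\Gamma_a]$. Let $m_a$ be the total degree of the correspondences attached to $\Gamma_a$. Then
\[\sum j_a=N\quad\text{and}\quad\deg D_0+\sum j_am_a=2N.\]
If some $m_a=0$, the class vanishes. If some $m_a=1$, then $\gamma_{j_a}(z_a)$ is a multiple of $[C^{(j_a)}]$ in one slot, so the class is negligible.

Otherwise $D_0=0$ and all $m_a=2$. Each $z_a$ is then a divisor class on $C\times C$ or $C^{(2)}$, and we expand its divided power using \eqref{eq Pic}. A term is negligible if it involves $[C]*P$, or $\delta$, or a diagonal joining two slots on the same side. What remains is an integer combination of the classes $\prod\gamma_{j_{st}}(\Delta_{st})$, where $\Delta_{st}$ joins the source slot $s$ to the target slot $t$. These are defined over $\k$, so the trace multiplies them by an integer. They are the components of $C^\lambda\times_{C^{(N)}}C^\lambda$.

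For $|\mu|=|\nu|=N$, the components of $C^\mu\times_{C^{(N)}}C^\nu$ are linear finite correspondences, indexed by $S_\mu\backslash S_N/S_\nu$. Their compositions can be computed over the locus of reduced divisors. So they compose as the corresponding homomorphisms of the permutation modules $\ZZ[S_N/S_\mu]$. By Green's codeterminant basis of the integral Schur algebra \cite{Green}, every endomorphism of $\ZZ[S_N/S_\lambda]$ is an integer plus a sum of maps factoring through modules $\ZZ[S_N/S_\mu]$ with $\mu$ strictly dominating $\lambda$. Such $\mu$ satisfy $\mu\prec\lambda$, which proves the first claim.

For the second claim, we show that the identity of $\fh(C^{(m)})$ factors in $\cT$ through twists of $\fh(C^{(g)})$ when $m>g$. Let $a\colon C^{(m)}\to\Pic^m$ be the Abel--Jacobi map, and put $w_i=c_i(-R\pi_*(\cU_1^{-1}\otimes\cU_2))$ on $\Pic^m\times\Pic^m$. The diagonal of $C^{(m)}$ is
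\[c_m(\pi_*\cO_{\cD_1}(\cD_2))=c_m\big(R\pi_*\cO(\cD_2)-R\pi_*\cO(\cD_2-\cD_1)\big).\]
This is a sum of terms $(x\times y)\cdot(a\times a)^*w_i$ with $x$ and $y$ linear. Let $b\colon C^{(g)}\to\Pic^m$ be a translated Abel--Jacobi map. It is birational, so $b_*b^*=1$, and $w_g$ is the diagonal by Porteous' formula. Therefore
\[(a\times a)^*w_i=(b\times a)^*w_i\circ(a\times b)^*w_g,\]
and both factors are linear by Lemma \ref{lem chern}.
\end{proof}

\section{Lifting identities from Hodge structures to integral Chow motives}\label{sec lifting}

Write $H(M)$ for the graded integral Hodge structure of $M\in\cT$. By \cite{Macdonald,KS}, the Pontryagin ring $\bigoplus_mH_*(C^{(m)},\ZZ)$ is the tensor product of $\Lambda V$, the polynomial ring on the class of a point, and the divided power algebra on $[C]$. Thus
\begin{equation}\label{eq Mac}
H(C^{(m)})=\bigoplus_{b+c\leq m}\Lambda^bV(c).
\end{equation}
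We omit Tate twists when the degree is fixed. Since $V$ is unimodular, $\Lambda^{2g-b}V\simeq\Lambda^bV$.

For a partition with $\lambda_1\leq g$, put $\Lambda^\lambda=\bigotimes_s\Lambda^{\lambda_s}V$. Let $V_\lambda$ be the irreducible rational representation of $\mathrm{Sp}_{2g}$ whose highest weight is the transpose of $\lambda$. Inspecting weights gives the following fact.
\begin{equation}\label{eq weights}
\parbox{0.85\textwidth}{$V_\lambda$ occurs exactly once in $H(C^\lambda)_\QQ$, namely in $\Lambda^\lambda$ in degree $|\lambda|$, and it does not occur in $H(C^\mu)_\QQ$ for $\mu\prec\lambda$.}
\end{equation}
Indeed, if its highest weight occurs in $H(C^\mu)$ then $|\mu|\geq|\lambda|$, and in case of equality $\lambda$ dominates $\mu$.

\subsection{Fullness and nilpotence}

\begin{thm}\label{thm nil}
The functor $H$ on $\cT$ is full, and every endomorphism $f$ in $\cT$ with $H(f)=0$ is nilpotent. In particular, $H(M)\simeq H(M')$ implies $M\simeq M'$.
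\end{thm}
\begin{proof}
It suffices to treat basic objects.

\emph{Nilpotence.} We argue by induction on the largest $\lambda$ occurring in the object $X$, and then on the number of different twists with which it occurs. Write $X=X_0^{\oplus r}\oplus X'$, where $X_0=\fh(C^\lambda)(i)$ does not occur in $X'$. Call a basic object \emph{lower} if it is built from terms of $X'$ and twists of $\fh(C^\mu)$ with $\mu\prec\lambda$.

By Proposition \ref{prop key}, $f=c+uv$, where $c$ is an integer matrix acting on $X_0^{\oplus r}$, and $v\colon X\to P$ and $u\colon P\to X$ with $P$ lower. If $\lambda_1>g$ we take $c=0$. Otherwise $c=0$ by \eqref{eq weights}, as $H(f)$ acts through $c$ on the $V_\lambda$-isotypic part in degree $|\lambda|+2i$. By induction $vfu=(vu)^2$ is nilpotent, and hence so is $f=uv$.

\emph{Fullness.} We must show that every integral Hodge class on $C^\lambda$ is linear. The Hodge classes are the $\mathrm{Sp}_{2g}$-invariants. Let $e_a,f_a$ be a symplectic basis of $V$, and let $e_{as},f_{as}$ be its copy in the slot $s$, for $1\leq s\leq l$. Put
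\[\omega_{ss}=\sum_ae_{as}f_{as}\quad\text{and}\quad\omega_{st}=\sum_a(e_{as}f_{at}+e_{at}f_{as})\quad(s<t).\]
If $z$ is a zero-cycle of degree $1$, these are, up to sign, the classes of $\delta-[C]*z$ and $\Delta-C\times z-z\times C$. So their divided powers are linear, as are $z$ and the divided powers of $[C]$. It remains to see that the monomials $\prod\gamma_{j_{st}}(\omega_{st})$ span the invariants in $\Lambda(V^{\oplus l})$.

Over $\QQ$ this is Weyl's first fundamental theorem. Over $\ZZ$ it is a form of Howe duality (compare \cite{AR}), which can be seen as follows. For a generic symmetric matrix $x=(x_{st})$, we have
\[\exp\Big(\sum_{s\leq t}x_{st}\omega_{st}\Big)=\prod_{a=1}^g\ \sum_{|I|=|I'|}\pm\det(x_{II'})\,e_{aI}f_{aI'}.\]
Consider the integer matrix whose columns express our monomials in the standard basis of $\Lambda(V^{\oplus l})$. By the formula, its non-zero rows are, up to sign, the coefficient vectors of the products of at most $g$ minors of $x$. By \cite[\S5]{DCP}, the standard products of minors form a basis of $\ZZ[x]$, and straightening does not increase the number of factors. So the row span is saturated. Hence the column span is saturated too.

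For the last assertion, lift an isomorphism and its inverse. Both composites are unipotent.
\end{proof}

\subsection{Cancellation}

Let $H$ be a direct sum of lattices $\Lambda^\lambda$ in a fixed degree. We call $H$ \emph{complete} if, for every constituent $V_\lambda$ of $H_\QQ$, one of the following holds:
\begin{itemize}
\item $\Lambda^\lambda$ is one of the summands;
\item $\lambda=(g,g-2)$, and $\Lambda^{(g-1,g-1)}$ is one of the summands.
\end{itemize}

\begin{prop}\label{prop cancel}
The group $K_0(\cT)$ is free on the classes of the $\fh(C^\lambda)(i)$ with $\lambda_1\leq g$. If $M,M'\in\cT$ satisfy $H(M)_\QQ\simeq H(M')_\QQ$, then:
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.9cm]
\item $M\simeq M'$ with coefficients in $\ZZ_{(p)}$, for every prime $p$;
\item $M^{\oplus r}\simeq M'^{\oplus r}$ for some $r\geq1$;
\item $M\simeq M'$ if every graded piece of $H(M')$ is complete.
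\end{enumerate}
\end{prop}
\begin{proof}
Let $M$ be a summand of $X_0^{\oplus r}\oplus X'$, with the notation and the induction of the previous proof. Modulo morphisms factoring through lower objects, $\End(X_0)$ is $\ZZ$ if $\lambda_1\leq g$ and zero otherwise. So in the quotient category there is an isomorphism $a\colon M\to X_0^{\oplus s}$, where we take $s=0$ if $\lambda_1>g$.

We can then write $\mathrm{id}_M=ba+uv$, with $v\colon M\to P$ and $P$ lower. Thus $(a,v)$ is split injective, and $M\oplus P'\simeq X_0^{\oplus s}\oplus P$ for some $P'$. This $P'$ vanishes in the quotient category, so it is a summand of a lower object. By induction, the stated classes generate $K_0(\cT)$. Their rational Hodge structures are linearly independent by \eqref{eq weights}.

(i) It follows that $M\oplus P\simeq M'\oplus P$ for some $P\in\cT$. Apply the Krull--Schmidt theorem over the finite $\ZZ_p$-algebra $\End(H(M\oplus M'\oplus P))\otimes\ZZ_p$. It shows that $\Hom(H(M'),H(M))\otimes\ZZ_p$ contains an isomorphism. Approximating it modulo $p$, we obtain morphisms of Hodge structures in both directions whose composites equal an integer $m$ prime to $p$. By Theorem \ref{thm nil}, they lift to morphisms whose composites are $m$ plus a nilpotent.

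(ii) and (iii). By Theorem \ref{thm nil}, we need only compare the lattices $H=H_j(M)$ and $H'=H_j(M')$. Identify $H_\QQ$ with $H'_\QQ$. Its automorphism group is $G=\prod_\lambda\mathrm{GL}_{r_\lambda}$, with one factor for each constituent $V_\lambda$. Put $U_p=(\End(H')\otimes\ZZ_p)^\times$ and $U=\prod_pU_p$. By the proof of (i), there is $x\in G(\mathbb A_f)$ with $H\otimes\widehat\ZZ=x(H'\otimes\widehat\ZZ)$. If $x\in G(\QQ)U$, then $H\simeq H'$.

By strong approximation for $\prod\mathrm{SL}_{r_\lambda}$, this condition holds as soon as $\det x$ vanishes in the class group
\[\det G(\mathbb A_f)/\big(\det G(\QQ)\cdot\det U\big).\]
This group is a quotient of the finite group $(\prod_\lambda\widehat\ZZ^\times)/\det U$. Passing to $r$-fold sums replaces $\det x$ by its $r$th power, which gives (ii).

For (iii) we show that $\det U_p=\prod_\lambda\ZZ_p^\times$. Given a constituent $V_\lambda$ and $u\in\ZZ_p^\times$, it suffices to find an element of $U_p$ with determinant $u$ at $\lambda$ and $1$ at all $\mu\succ\lambda$. If $\Lambda^\lambda$ is a summand, multiply that summand by $u$ and use \eqref{eq weights}.

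In the remaining case, let $\tau$ exchange the two factors of a summand $\Lambda^{g-1}V\otimes\Lambda^{g-1}V$, and act on this summand by
\[\tfrac{1+u}2+\tfrac{1-u}2\,\tau.\]
This is a unit of $\ZZ_p[\tau]$, even for $p=2$. It acts by $1$ on the symmetric square, which contains $V_{(g-1,g-1)}$. It acts by $u$ on the alternating square, which contains the unique copy of $V_{(g,g-2)}$. All other constituents $V_\mu$ of the summand have $|\mu|<2g-2$.
\end{proof}

\section{Motives of moduli spaces of chains via variation of stability}\label{sec chains}

To place a moduli space in $\cT$, we factor its diagonal through symmetric products and check that the resulting projector is linear. Both steps follow once integrals of Chern classes over the moduli space can be replaced by integrals over the $C^\lambda$.

\subsection{Marked varieties}

In this subsection, varieties are smooth, projective and geometrically connected. A \emph{marked variety} is a variety $X$ with a subring $K_X\subset K_0(C\times X)$ containing $K_0(C)$. Let $T$ be a variety, and let $\GG\subset K_0(C\times T)$ be a subset containing $1$. We define:
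\begin{itemize}
\item $A_\GG(X)\subset\CH(X\times T)$, the ring generated by the Chern classes of $R\pi_*(\kappa\cdot\kappa')$ for $\kappa\in K_X$ and $\kappa'\in\GG$;
\item $I_\GG(X)\subset\CH(T)$, the image of $A_\GG(X)$ under push-forward.
\end{itemize}
We write $A(X)$ when $T$ is a point and $\GG=\{1\}$.

Adjoining to $K_X$ a line bundle on $X$ whose first Chern class is in $A(X)$ changes none of the rings $A_\GG(X)$. We always adjoin all such line bundles. Conversely, a line bundle $\ell$ on $X$ which lies in $K_X$ equals $R\pi_*(\ell\xi)$, so $c_1(\ell)\in A(X)$.

A morphism $f\colon W\to X$ is \emph{compatible} if $f^*K_X\subset K_W$. We mark $C^\lambda$ by the ring generated by the $\cO(\pm\cD_s)$. Then $A(C^\lambda)\subset\Lin(C^\lambda)$ by Lemma \ref{lem chern}.

\begin{defn}
A marked variety $X$ is \emph{reducible} if $I_\GG(X)\subset\sum_\lambda I_\GG(C^\lambda)$ for all $(T,\GG)$.
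\end{defn}

We use four operations on marked varieties.
\begin{enumerate}[label=(O\arabic*), leftmargin=1.1cm]
\item Form a product $X_1\times X_2$, marked by the ring generated by $K_{X_1}$ and $K_{X_2}$.
\item Form the projective bundle of a vector bundle on $X$ with Chern classes in $A(X)$, marked by $K_X[\cO(\pm1)]$.
\item Pass from $W$ to $X$, given a compatible $f\colon W\to X$ and $\eta\in A(W)$ with $f_*\eta=[X]$.
\item Pass from $W$ and $Z$ to $X$ in the following situation. The centre $Z\subset W$ is a disjoint union of compatibly embedded marked varieties $Z_a$, whose normal bundles have Chern classes in $A(Z_a)$. The blow-up $p\colon\widetilde W\to W$, with exceptional divisor $i\colon D\to\widetilde W$, is marked by the ring $p^*K_W+i_*K_D$. There is a compatible birational morphism $q\colon\widetilde W\to X$.
\end{enumerate}

\begin{lemma}\label{lem operations}
These operations preserve reducibility.
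\end{lemma}
\begin{proof}
For (O1), apply the reducibility of $X_1$ to $(X_2\times T,K_{X_2}\cdot\GG)$, and then treat $X_2$ in the same way. In (O2), the ring $A_\GG$ of the projective bundle is generated over $A_\GG(X)$ by the hyperplane class, so $I_\GG$ is unchanged. In (O3), the projection formula gives $I_\GG(X)\subset I_\GG(W)$.

For (O4) we use Riemann--Roch without denominators \cite[Theorem 15.3]{Fulton}. It says that $c(i_*y)=1+i_*y'$, where $y'$ is an integer polynomial in $c_1(\cO_D(D))$ and the Chern classes of $y$. Hence $A_\GG(\widetilde W)$ is contained in the ring $p^*A_\GG(W)+i_*A_\GG(D)$. Therefore
\[I_\GG(X)\subset I_\GG(\widetilde W)\subset I_\GG(W)+\sum_aI_\GG(Z_a).\qedhere\]
\end{proof}

Define the \emph{tautological classes} on a marked variety $X$ by
\[\Taut(X)=\sum_\lambda\pr_{X*}A(C^\lambda\times X)=\sum_\lambda I_{K_X}(C^\lambda).\]
They form a ring, are stable under compatible pull-back, and satisfy $\Taut(C^\mu)\subset\Lin(C^\mu)$.

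If $W$ is reducible, so is $W\times C^\lambda$. Hence push-forward maps $\Taut(W\times X)$ to $\Taut(X)$. This has two consequences. Tautological correspondences can be composed through $W$. Also, if $X$ has a tautological diagonal, then $f_*\Taut(W)\subset\Taut(X)$ for every compatible $f\colon W\to X$, since the graph of $f$ is tautological.

We call $X$ \emph{split} if it is reducible and $\Delta_X=\sum_j\beta_j\circ\alpha_j$ for tautological correspondences $\alpha_j$ from $X$ to some $C^{\lambda^j}$ and $\beta_j$ in the other direction.

\begin{lemma}\label{lem split}
If $X$ is split, then $\fh(X)$ lies in $\cT$, and so does the image of any tautological projector on $X$. If $X$ is reducible and $\Delta_X\in A(X\times X)$, then $X$ is split.
\end{lemma}
\begin{proof}
If $e$ is a tautological projector, the matrix $(\alpha_i\circ e\circ\beta_j)$ is a linear projector with isomorphic image. For the second claim, take $T=X\times X$ and $\GG=\pr_1^*K_X\cup\pr_2^*K_X$. Then
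\[\Delta_X=\Delta_X\circ\Delta_X\in I_\GG(X)\subset\sum_\lambda I_\GG(C^\lambda).\]
Each generator of $A_\GG(C^\lambda)$ involves only one of the two factors of $T$. So a monomial in the generators pushes forward to a composite $\beta\circ\alpha$ through $C^\lambda$.
\end{proof}

\subsection{Moduli spaces of flagged chains}

A \emph{chain} is a sequence $E=(E_0\to E_1\to\dots\to E_r)$ of vector bundles, of ranks $n_i$ and degrees $d_i$. We always assume $n_0\leq1$, and call $E$ \emph{framed} if $n_0=1$.

Fix a closed point $P\in C$ and put $E_P=\bigoplus_{i\geq1}H^0(P,E_i|_P)$. A \emph{flag} on $E$ is a decreasing $\mathbb R$-filtration of the vector space $E_P$ whose graded pieces $\ell_w$ have dimension at most $1$. Let $S$ be the set of \emph{weights} $w$ with $\ell_w\neq0$. The \emph{type} of $E$ is $(n_i,d_i,S)$. A saturated subchain and its quotient inherit flags, whose weights partition $S$. Stability is defined by the slope
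\[\mu(E)=\frac{\sum_i(d_i+\alpha_in_i)+\sum_{w\in S}w}{\sum_in_i}.\]
We impose the following conditions on the parameters.
\begin{itemize}
\item The numbers $\alpha_1,\dots,\alpha_r$ are rational and $\alpha_0$ is real. If $r\geq2$, all differences $\alpha_i-\alpha_{i+1}$ are at least $2g-2+\epsilon$, for a fixed $\epsilon>0$.
\item The set $S\cup\{1\}$ is linearly independent over $\QQ$. The weights are sufficiently small in terms of $\epsilon$, the total rank and the denominators of $\alpha_1,\dots,\alpha_r$.
\end{itemize}
As for parabolic bundles, semistable objects of a given slope form an abelian category. Two non-zero unframed chains whose weights are disjoint subsets of $S$ have different slopes. In particular, semistable unframed chains are stable.

Take a type with $n=\sum_{i\geq1}n_i>0$ for which there are no strictly semistable objects. Then there is a fine projective moduli space $X$. Indeed, semistable chains without flags have a projective moduli space, given by a GIT quotient \cite{Schmitt}. For small weights, our condition is relative GIT stability on the bundle of flags over its parameter space, taken for a nearby rational $\alpha_0$. The linearisation is given by the lines $\ell_w$ and the fibre of $E_0$ at $P$.

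We normalise the universal family $\cE$ by trivialising a line bundle on which scalars act with weight $1$. This is either some $\ell_w$, or $\det R\pi_*(\sum\cE_i\xi_i)$ with $\xi_i\in K_0(C)$. We mark the components of $X$ by the ring generated by the $\cE_i$, the $\det\cE_i$, the $\ell_w$ and their duals. By our convention on line bundles, this does not depend on the normalisation. We mark $\Pic^d$ and fine moduli spaces of chains without flags in the same way.

Morphisms, extensions and obstructions are computed by a complex $R\Hom(E,F)$ with class
\begin{equation}\label{eq RHom}
\sum_iR\pi_*(E_i^\vee\otimes F_i)-\sum_iR\pi_*(E_i^\vee\otimes F_{i+1})-\sum_{w'<w}\ell_w(E)^{-1}\otimes\ell_{w'}(F).
\end{equation}
The vanishing in the next lemma is the usual one for chains (see \cite{GPHS}).

\begin{lemma}\label{lem ext}
Let $E$ and $F$ be stable of the same slope, with or without flags, and assume $E_1\neq0$ if $r=1$. Then $\Ext^2(E,F)=0$. Consequently $X$ is smooth, and its diagonal is $c_{\dim X}(-R\Hom(\pr_1^*\cE,\pr_2^*\cE))$.
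\end{lemma}
\begin{proof}
The flags do not affect $\Ext^2$. By Serre duality, its dual consists of the families $\psi_i\colon F_{i+1}\to E_i\otimes\omega_C$ commuting with the maps of the chains, where $\psi_{-1}=\psi_r=0$. If $r=1$, then $E_0\to E_1$ is injective by stability, so $\psi_0=0$.

Let $r\geq2$ and suppose that $\psi\neq0$. The images of the $\psi_i$ form a quotient of $F$ and, after a shift and a twist by $\omega_C^{-1}$, a subchain of $E$. Ignoring the weights, the slope of the quotient exceeds that of the subchain by at least $\epsilon$. As the weights are small, this contradicts $\mu(E)=\mu(F)$ if the inequalities are read for the dual convention; we spell this out. Write $I_i$ for the image of $\psi_i$ and $r_i$ for its rank. The slope of the quotient is $\sum(\deg I_i+\alpha_{i+1}r_i)/\sum r_i$, and it is at least $\mu(F)$ up to the weights. The slope of the subchain is $\sum(\deg I_i+(\alpha_i-2g+2)r_i)/\sum r_i$, and it is at most $\mu(E)$ up to the weights. It is the second number which exceeds the first by at least $\epsilon$, so $\mu(E)>\mu(F)$, a contradiction.

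So on $X\times X$ the complex $R\Hom$ is represented by a map of vector bundles $V_0\to V_1$, whose kernel is non-zero exactly on the diagonal. The degeneracy scheme is reduced, because its equations have as differential the difference map $\Ext^1(E,E)^{\oplus2}\to\Ext^1(E,E)$. Its codimension $\dim X=1-\chi(E,E)$ is the expected one. Porteous' formula gives its class, as in \cite{Beauville}.
\end{proof}

\begin{prop}\label{prop walls}
Every connected component of $X$ is obtained from the marked varieties $C^\lambda$ by finitely many operations \emph{(O1)--(O4)}.
\end{prop}
\begin{proof}
First, $\Pic^d$ is obtained from $C^{(g)}$ by (O3). We argue by induction on $n$, treating framed types first and varying only $\alpha_0$. The construction also shows that all components are geometrically connected.

\emph{Step 1: large $\alpha_0$.} The saturated subchain generated by $E_0$ consists of line bundles of degree at least $d_0$. For $\alpha_0\gg0$ it is destabilising unless it equals $E$. Conversely, chains of line bundles with non-zero maps are then stable. So $X$ is empty, or is the bundle of complete flags in $\cE_P$ over $\Pic^{d_1}\times\prod_iC^{(d_{i+1}-d_i)}$. This is obtained by (O1) and (O2).

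\emph{Step 2: the walls.} The subchain $E_{\geq1}$ shows that stable objects exist only if $d_0+\alpha_0>\mu(E_{\geq1})$. We stay in this range. At a wall, a strictly semistable object has exactly one framed Jordan--H\"older factor $E'$. By the independence of the weights, it has exactly one other factor $E''$. In our range $E'\neq E_0$, so both factors have a smaller positive value of $n$.

The walls are discrete, since the slopes of unframed chains are. By boundedness, finitely many types of $(E',E'')$ occur on each wall. No object of the type of $E'$ is strictly semistable, as its sum with $E''$ would have two unframed factors. So induction applies to the moduli spaces $X'$ and $X''$ of the two factors.

\emph{Step 3: crossing a wall.} Let $X_+$ and $X_-$ be the moduli spaces just above and just below the wall. They are related by a standard flip, as in \cite{Thaddeus}; we recall what we need. By Lemma \ref{lem ext} and \eqref{eq RHom}, $\Ext^1(\cE',\cE'')$ and $\Ext^1(\cE'',\cE')$ are vector bundles on $X'\times X''$ with Chern classes in $A(X'\times X'')$. The objects which are stable on one side only are the non-split extensions. They form the subvarieties
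\[Z_+=\coprod\PP\Ext^1(\cE',\cE'')\subset X_+\quad\text{and}\quad Z_-=\coprod\PP\Ext^1(\cE'',\cE')\subset X_-,\]
which are obtained by (O1) and (O2), and $X_+\setminus Z_+=X_-\setminus Z_-$.

On $Z_+$ there is, up to normalisation, an exact sequence $0\to\cE''(1)\to\cE\to\cE'\to0$. So the embedding of $Z_+$ is compatible, and likewise for $Z_-$. Since the groups $\Ext^2$ vanish, the map $\Ext^1(E,E)\to\Ext^1(E'',E')$ is surjective, and its kernel is the tangent space to $Z_+$. So the normal bundle is $\Ext^1(\cE''(1),\cE')$.

Discard the components of $X_+$ contained in $Z_+$, and blow up $Z_+$ in the others. On the blow-up consider the family of flagged chains
\[\widetilde\cE=\ker(p^*\cE\to i_*\cE').\]
At a point of the exceptional divisor $D$, it is the extension of $E''$ by $E'$ whose class is the corresponding normal direction. This extension is non-split, hence stable below the wall. So $\widetilde\cE$ defines a morphism $q$ to $X_-$, which is birational onto the components not contained in $Z_-$.

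In $K$-theory we have $\widetilde\cE_j=p^*\cE_j-i_*\cE'_j$ and $\widetilde\cE_j^\vee=p^*\cE_j^\vee+i_*(\cE_j'^\vee(D))$. The determinants and the $\ell_w$ change by powers of $\cO(D)$. So $q$ is compatible. Each component of $X_-$ is therefore a component of $Z_-$ or is obtained by (O4). Decreasing $\alpha_0$ from Step 1 proves the claim for framed types.

\emph{Step 4: unframed types.} After renumbering, we may assume $n_1>0$. Add a framing of degree $d_0\ll0$, and take $\alpha_0$ just above $\mu(E_{\geq1})-d_0$. A framed chain is then stable if and only if $E_{\geq1}$ is stable and $E_0\to E_1$ is non-zero. So the framed moduli space is the projective bundle $\PP\Hom(\cE_0,\cE_1)$ over $\Pic^{d_0}\times X$, and it has just been treated. Apply (O3), taking for $\eta$ a power of the hyperplane class times the class of a rational point $L\in\Pic^{d_0}$. The latter class is $c_g(-R\pi_*(L^{-1}\otimes\cU))$.
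\end{proof}

\begin{cor}\label{cor in T}
The motives of $J$, $\cN(n,d)$, $\cM(n,d)$ and $\cP^i_e$ lie in $\cT$, and $\cN(n,d)$ is split.
\end{cor}
\begin{proof}
The fixed loci in $\cM$, which include $\cN$, are fine moduli spaces of unframed chains without flags, with $\alpha_i-\alpha_{i+1}=2g-2$ (see \cite{GPHS} or \cite[\S5.2]{FHPL3}). There are no strictly semistable objects, so we may increase these differences slightly. For small weights, the moduli space of flagged chains is then the complete flag bundle over the fixed locus. Each fixed component is thus obtained by (O3). It is split by Lemmas \ref{lem operations}, \ref{lem split} and \ref{lem ext}. This covers $J=\cN(1,0)$.

In the same way $\Pic^0\times\cP^i_e$ is split: it is the moduli space of chains of ranks $(1,2)$ and degrees $(0,e)$ for $\alpha_0-\alpha_1=e/2+3\sigma$. Its retraction onto $\{\cO_C\}\times\cP^i_e$ is the compatible morphism $E\mapsto E\otimes E_0^{-1}$. The graph of this morphism is a tautological projector with image $\fh(\cP^i_e)$.
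\end{proof}

\subsection{Moduli spaces with fixed determinant}

Porteous' formula does not apply to the diagonal of $\cN_\cL$, whose codimension is smaller than the expected one by $g$. We follow the relative diagonal through the wall-crossings instead. Identify each $\Pic^d$ with $J$ using the degree $1$ line bundle.

\begin{prop}\label{prop fixed det}
There is a class $\vartheta\in\Taut(\cN\times\cN)$ whose restriction to $\cN\times_J\cN$ is the class of the diagonal. The motive $\fh(\cN_\cL)$ lies in $\cT$, and $H(\cN)\simeq H(J\times\cN_\cL)$.
\end{prop}
\begin{proof}
The variety $\cN$ is constructed by the proofs of Proposition \ref{prop walls} and Corollary \ref{cor in T} with $r=1$. Apart from the auxiliary factors $C^{(m)}$ and $\Pic^{d_0}$, each variety in this construction maps to $J$ by $\det E_1$. These maps are smooth, since tensoring by line bundles acts transitively on the base. So push-forward along morphisms over $J$ commutes with restriction to fibre products.

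We construct a class $\vartheta$ with the stated property on each of these varieties, other than the blow-ups. On $\Pic^{d_1}$ take $\vartheta=1$.

In (O1), one factor $X_2$ already has a class $\vartheta_2$, the other has a tautological diagonal, and the map to $J$ is a sum of maps on the two factors. Take $\Delta_{X_1}\times\vartheta_2$. In (O2), multiply the pull-back of $\vartheta$ by the top Chern class of $\cO(1)\boxtimes Q$, where $Q$ is the universal quotient bundle. In (O3), take $(f\times f)_*(\vartheta_W\cdot\pr_1^*\eta)$.

In (O4), let $\rho\colon D\to Z$ be the projection. The blow-up formula for Chow groups \cite[\S6.7]{Fulton}, applied to the relative diagonal, gives
\[\Delta_{\widetilde W/J}=(p\times p)^*\Delta_{W/J}+(i\times i)_*\big(\Pi\cdot(\rho\times\rho)^*\Delta_{Z/J}\big).\]
Here $\Pi$ is, on each component, an integer polynomial in the two hyperplane classes and the Chern classes of the normal bundle. So we take
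\[\vartheta_X=(q\times q)_*(p\times p)^*\vartheta_W+(qi\times qi)_*\big(\Pi\cdot(\rho\times\rho)^*\vartheta_Z\big).\]
In (O3) and (O4) the sources of the push-forwards are reducible, and $X$ is a moduli space, so its diagonal is tautological. Hence the new classes are tautological. This proves the first claim.

Mark $\cN_\cL$ by restriction. Its class in $\cN$ is $c_g(-R\pi_*(\cL^{-1}\otimes\det\cE))\in A(\cN)$. So $I_\GG(\cN_\cL)\subset I_\GG(\cN)$, and $\cN_\cL$ is reducible. As $\cN$ is split, we have $\vartheta=\sum_j\beta_j\circ(\alpha_j\circ\vartheta)$. Restricting to $\cN_\cL\times\cN_\cL$ shows that $\cN_\cL$ is split.

Finally, $\vartheta|_{\cN\times\cN_\cL}$ is a relative correspondence over $J$ from $\cN$ to $J\times\cN_\cL$, and it is the identity over $\cL$. It therefore induces isomorphisms on the local systems of integral cohomology of the fibres. By the Leray spectral sequence, it induces an isomorphism on the total spaces.
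\end{proof}

\section{Proofs of the integral formulas}\label{sec proofs}

\subsection{Arbitrary rank}

\begin{proof}[Proof of Theorem \ref{thm lift}]
By Lemma \ref{lem generic}, we may assume that $C$ is generic. Every expression lies in $\cT$, by Corollary \ref{cor in T} and Proposition \ref{prop fixed det}. The non-trivial implication in (i) is now Theorem \ref{thm nil}, and (ii) is Proposition \ref{prop cancel}.
\end{proof}

For the explicit formulas, we start from the rational identities of \cite{FHPL3} and check completeness. We use the following fact, which is clear from the weights. If $V_{(a',b')}$ is a constituent of $\Lambda^{(a,b)}$, with $a\geq b\geq0$ and $a'\geq b'\geq0$, then
\begin{equation}\label{eq constituents}
b'\leq b\quad\text{and}\quad a'+b'\leq a+b,
\end{equation}
and all constituents have this form.

\subsection{Vector bundles of rank 3}

\begin{proof}[Proof of Theorem \ref{thm N}]
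The first claim follows from Proposition \ref{prop fixed det} and Theorem \ref{thm lift}(i). Let $B$ be the right-hand side of the second formula. By \cite[Theorem 1.1]{FHPL3}, Proposition \ref{prop cancel}(iii) and Lemma \ref{lem generic}, it suffices to show that every $H_j(B)$ is complete.

The motive $B$ consists of the terms
\begin{equation}\label{eq half}
\fh(C^{(k_1)}\times C^{(k_2)})(k_1+2k_2),\quad\text{with } k_1+k_2<2g-2,\text{ or } k_1+k_2=2g-2\text{ and }k_1\leq g-1,
\end{equation}
and their mirror images under $j\mapsto16g-16-j$. The term with $k_1=k_2=g-1$ is its own mirror image and is counted once.

We first show that if $V_{(a,b)}$ occurs in degree $j$, then
\begin{equation}\label{eq range}
3a+5b\leq j\leq16g-16-3a-5b.
\end{equation}
By symmetry, consider a summand $\Lambda^{b_1}V\otimes\Lambda^{b_2}V$ of \eqref{eq half}, with $b_s\leq k_s$. By \eqref{eq Mac}, its degree satisfies
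\[j\geq b_1+b_2+2k_1+4k_2\geq3b_1+5b_2\quad\text{and}\quad j+5b_1+3b_2\leq4k_1+6k_2+4b_1+2b_2\leq16g-16.\]
By \eqref{eq constituents}, each of its constituents satisfies $3a+5b\leq\min(3b_1+5b_2,5b_1+3b_2)$. This proves \eqref{eq range}.

Conversely, let $g\geq a\geq b\geq0$, and let $j\equiv a+b\bmod2$ satisfy \eqref{eq range}. Put $r=2g-2-a-b$ and $j=3a+5b+2t$. Then $0\leq t\leq4r+a-b$, and the mirror symmetry reverses this interval. Since $a\leq g$ we have $a-b\leq r+2$, so $r\geq0$.

The term \eqref{eq half} with $(k_1,k_2)=(a+x,b+y)$ contains $\Lambda^{(a,b)}$ for all $t\in[x+2y,2x+3y]$. The terms with $x+y\leq r-1$ thus cover $[0,3r-3]$.

Suppose that $a\leq g-2$, so that $r\geq a-b+2$. The term with $(x,y)=(0,r)$ covers $[2r,3r]$. So $[0,3r]$ is covered. This is more than half of the interval, and symmetry gives the rest.

Suppose that $a\geq g-1$. Then all terms $(k_1,k_2)=(b+x,a+y)$ with $x+y\leq r$ occur in \eqref{eq half}. They cover $[a-b,a-b+3r]$, and their mirror images cover $[r,4r]$. So $[0,4r]$ is covered, and by symmetry so is $[a-b,4r+a-b]$. The only case left is $r=0$, $a-b=2$ and $t=1$, that is, $(a,b)=(g,g-2)$ and $j=8g-8$. In this degree $\Lambda^{(g-1,g-1)}$ is a summand.

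Hence every $H_j(B)$ is complete.
\end{proof}

\subsection{Pairs of rank 2 and Higgs bundles of rank 3}

\begin{proof}[Proof of Theorem \ref{thm P}]
If $3i<e+g$, the formula holds integrally by \cite[proof of Corollary 4.5]{FHPL3}. Let $3i\geq e+g$, and put $m=e+g-2$, so that $m\geq3g-1$. By \cite[Theorem 1.2]{FHPL3}, it suffices as before to check that $H(\fh(J)\otimes B^i_e)$ is complete in each degree.

The polynomial $\sum q_cT^c$ is supported in $[g,m-2g]$ and is symmetric about the centre of this interval. So the decomposition of $H(B^i_e)$ into lattices $\Lambda^bV(c)$ with $b\leq g$ is symmetric under $c\mapsto m-b-c$. Every summand has $c\geq b$, and hence $c\leq m-2b$.

For $b\leq g-1$, all these values of $c$ occur. The summands $\fh(C^{(k)})(k)$ with $b\leq k\leq g-1$ give $b\leq c\leq g-1$. The first term of $B^i_e$ gives $g-1\leq c\leq m-b-(g-1)$. Symmetry gives the rest.

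Now $H(J)$ contains $\Lambda^aV$ in degrees $a$ and $2g-a$. Using \eqref{eq constituents}, a constituent $V_{(a,b)}$ of the tensor product, with $a\geq b$, can occur in degree $j$ only if
\[|j-g-m|\leq(g-a)+(m-3b).\]
If $b\leq g-1$, then $m-3b\geq g-b\geq g-a$. So the two ranges of degrees coming from $a$ and $2g-a$ overlap, and $\Lambda^{(a,b)}$ is a summand in every such degree $j\equiv a+b\bmod 2$. Finally, $V_{(g,g)}$ occurs only in $\Lambda^{(g,g)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm H}]
The fixed components were described by Gothen \cite{Gothen}, and they are listed with their twists in \cite[\S5.3]{FHPL3}. They are $\cN(3,d)$ and the varieties $J\times C^{(m_1)}\times C^{(m_2)}$ and $J\times\cP^i_e$ in the statement. It remains to apply Theorems \ref{thm N} and \ref{thm P}, and Lemma \ref{lem generic}.
\end{proof}

\section{Applications}\label{sec app}

We return to an arbitrary curve $C/\k$ as in the introduction.

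\subsection{Motives in higher rank}

\begin{cor}
Let $X$ be $\cN_\cL(n,d)$, $\cN(n,d)$ or $\cM(n,d)$, with $n$ and $d$ coprime.
\begin{enumerate}[label=\emph{(\roman*)}, leftmargin=0.8cm]
\item The motive $\fh(X)$ has a Chow--K\"unneth decomposition with integer coefficients.
\item There are unique integers $m_{\lambda,i}$, for $\lambda_1\leq g$, such that $[H(X)_\QQ]=\sum m_{\lambda,i}[H(C^\lambda)_\QQ(i)]$ for a very general curve. For every prime $p$, we have in $\CHM(\k,\ZZ_{(p)})$
\[\fh(X)\oplus\bigoplus_{m_{\lambda,i}<0}\fh(C^\lambda)(i)^{\oplus(-m_{\lambda,i})}\simeq\bigoplus_{m_{\lambda,i}>0}\fh(C^\lambda)(i)^{\oplus m_{\lambda,i}}.\]
\end{enumerate}
\end{cor}
\begin{proof}
For a generic curve, Theorem \ref{thm nil} lets us lift the K\"unneth projectors to orthogonal idempotents along a nil ideal. These specialise as in Lemma \ref{lem generic}, compatibly with $\ell$-adic cohomology. Part (ii) follows from Proposition \ref{prop cancel} and Theorem \ref{thm lift}(ii).
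\end{proof}

The integers $m_{\lambda,i}$ can be computed from the formula of \cite{dB} or the recursion of \cite{GPHS}.

\subsection{Integral Chow groups}

Theorems \ref{thm N}--\ref{thm H} express all integral Chow groups of the rank $3$ moduli spaces in terms of those of products of $J$ and the $C^{(k)}$. Here is an example.

\begin{cor}
We have
\[\CH^2(\cN_\cL(3,d))\simeq\ZZ^2\oplus\Pic(C)\quad\text{and}\quad\CH_2(\cN_\cL(3,d))\simeq\ZZ\oplus\Pic(C)\oplus\CH_0(C^{(2)}).\]
If $\k$ is algebraically closed, their torsion subgroups are $J(\k)_{\mathrm{tors}}$ and $J(\k)_{\mathrm{tors}}^{\oplus2}$ respectively.
\end{cor}
\begin{proof}
Only the summands of Theorem \ref{thm N} with twist at most $2$ contribute. These are $\ZZ$, $\fh(C)(1)$, $\fh(C)(2)$ and $\fh(C^{(2)})(2)$. The last claim follows from the Roitman--Milne theorem applied to $C^{(2)}$.
\end{proof}

\medskip
\noindent\textbf{Correction to the proof of Lemma \ref{lem ext}.} In its second paragraph, the two sentences from ``Ignoring the weights'' to ``we spell this out'' should be deleted, since the first states the inequality in the wrong direction. The slope of the subchain exceeds that of the quotient by at least $\epsilon$. The computation that follows them shows this and is the complete argument.

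\end{document}
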